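\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}

\begin{document}

\title[Sharp Bounds for Infinite-Dimensional Quadrature]
{Sharp Bounds for Infinite-Dimensional Quadrature:
Degenerate Diffusions and Gaussian Measures on Banach Spaces}
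\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider randomized quadrature of Lipschitz functionals in the real
number model of Dereich, M\"uller-Gronbach, and Ritter. For every
non-deterministic diffusion with Lipschitz drift, whose diffusion
coefficient has two bounded derivatives, the minimal error at cost $N$
is of exact order $N^{-1/4}(\ln N)^{-3/4}$. Neither ellipticity nor
commutativity is assumed. For Gaussian measures on Banach spaces with
regular small ball asymptotics we improve the known bounds in general,
and we determine the exact order under an unconditionality or a cotype
assumption. The main step is an estimate of the $L_2$-metric entropy
of the Lipschitz class.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure with a finite first moment on a
separable Banach space $\XX$, and let $F$ be the set of all
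$1$-Lipschitz functionals $f:\XX\to\R$. The task is to approximate
\[
S(f)=\int_\XX f\,d\mu,\qquad f\in F,
\]
by randomized algorithms. We follow Dereich, M\"uller-Gronbach, Ritter
(2006), cited as DMR below. Thus $e_n^\ran$ is the minimal worst case
error with $n$ evaluations of $f$, and $\eps_N^\ran$ is the minimal
worst case error at total cost $N$. In the latter case $f$ is evaluated
in a fixed finite-dimensional subspace, an evaluation costs the
dimension of this subspace, and every other operation costs one. The
symbols $\preceq$, $\succeq$, and $\asymp$ denote asymptotic estimates
up to constant factors.

For diffusion processes on $C([0,1],\R^m)$ the main result of DMR is
\[
N^{-1/4}(\ln N)^{-3/4}\preceq\eps_N^\ran\preceq N^{-1/4}(\ln N)^{1/4},
\]
and they also prove
$n^{-1/2}(\ln n)^{-3/2}\preceq e_n^\ran\preceq n^{-1/2}(\ln n)^{-1/2}$.
Creutzig \emph{et al.} (2009) obtain the upper bound $N^{-1/4}$ if only
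the evaluations of $f$ are charged. They also study a different cost
model with variable subspaces, for which we refer further to Giles
\emph{et al.} (2019) and which is not considered here.

Our first result closes both gaps. Suppose that the drift is Lipschitz
continuous and that the diffusion coefficient has bounded first and
second derivatives. Then, unless the process is deterministic,
\[
\eps_N^\ran\asymp N^{-1/4}(\ln N)^{-3/4},\qquad
e_n^\ran\asymp n^{-1/2}(\ln n)^{-3/2},
\]
see Theorem \ref{tdiff}. This holds in every dimension, for the
supremum norm and for all $L_p$-norms. The noise may be degenerate and
non-commutative, and the assumptions of DMR at the initial value are
not needed.

Next, let $\mu$ be a centered Gaussian measure with
\begin{equation}\label{sb}
\varphi(\eps):=-\ln\mu(\{\|x\|\le\eps\})
\asymp\eps^{-\alpha}(\ln\eps^{-1})^\beta,\qquad\eps\to0,
\end{equation}
where $\alpha>0$ and $\beta\in\R$. Put
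\[
\cR_\theta(N)=\Bigl(N^{-1}\,(\ln N)^{\beta-2\theta-2/\alpha}\,
(\ln\ln N)^{2\beta/\alpha}\Bigr)^{1/(2+\alpha)}.
\]
DMR prove a lower bound of order $\cR_1(N)$ along a subsequence and the
upper bound $(N^{-1}(\ln N)^{\alpha+\beta})^{1/(2+\alpha)}$. The
exponent $\alpha+\beta$ drops to $\beta$ in B-convex spaces, or if only
evaluations are charged, see DMR and Creutzig \emph{et al.} (2009). We
show that
\[
\cR_1(N)\preceq\eps_N^\ran\preceq\cR_{1/2}(N)
\]
on every space $\XX$. Moreover,
\[
\eps_N^\ran\asymp\cR_1(N)
\]
if $\XX$ is B-convex and of cotype two, or if $\mu$ satisfies an
unconditionality assumption, see Theorem \ref{tgauss}. This covers all
measures with \eqref{sb} on $L_p$ for $1<p\le2$, fractional Brownian
motion in supremum, $L_p$-, and H\"older norms, and the fractional
Brownian sheet on $C([0,1]^2)$.

Two limitations should be stated. We do not know whether $\cR_1$ is
the exact order for every Gaussian measure with \eqref{sb}. Furthermore,
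our algorithms use very large tables of precomputed constants, so they
determine the complexity but are not meant for practical use.

The proofs rest on $L_2(\mu)$-approximation of Lipschitz functionals.
For Hilbert norms this subject is studied by Adcock, Griebel, Maier
(2024), Lanthaler (2024), Bizeul, Klartag (2025), and Liu (2026). In
particular, the Hermite expansions of Adcock, Griebel, Maier (2024)
provide what is needed for Gaussian measures on Hilbert spaces. For the
supremum norm one has to exploit an $\ell_1$-bound for the gradient,
as in the work of Austin (2016) on the cube. A general diffusion poses
the additional difficulty that it is not a Lipschitz image of the
Brownian motion. We therefore resample the Brownian motion on dyadic
intervals while keeping its increments and L\'evy areas fixed, and we
compare the results for two shifted grids.

Sections \ref{s2} and \ref{s3} relate the minimal errors to
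quantization numbers, Kolmogorov widths, and metric entropy for general
measures. Diffusions are treated in Section \ref{s4} and Gaussian
measures in Section \ref{s5}.

\section{Quadrature, Quantization, and Metric Entropy}\label{s2}

\subsection{Basic Definitions}

The error of a randomized algorithm $\widehat S$ is
\[
\sup_{f\in F}\bigl(\E|S(f)-\widehat S(f)|^2\bigr)^{1/2}.
\]
Its infimum over all adaptive algorithms with at most $n$ evaluations
on average, for every $f\in F$, is $e_n^\ran$. Its infimum over all real
number algorithms with expected cost at most $N$ is $\eps_N^\ran$.
Arithmetic operations, comparisons, and uniform random numbers are
available at cost one, and the algorithm may depend on $\mu$ and $N$.
See DMR (Secs.\ 2, 3) for details.

Let $X$ have distribution $\mu$. The quantization numbers and the
average Kolmogorov widths are
\[
q_n^{(r)}=\inf_{\#A\le n}\bigl(\E\dist^r(X,A)\bigr)^{1/r},\qquad
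d_k^{(r)}=\inf_{\dim\XX_0\le k}\bigl(\E\dist^r(X,\XX_0)\bigr)^{1/r},
\]
and the superscript is omitted for $r=1$. Put
$F_0=\{f\in F:f(0)=0\}$. By $\eta_s$ we denote the infimum of all
$\eta$ such that $F_0$ is covered by at most $e^s$ balls in $L_2(\mu)$
with radius $\eta$ and centers in $F_0$.

We write $\|\cdot\|_r$ for the norm in $L_r(\P)$ and $\Pi_V$ for the
orthogonal projection onto $V\subset L_2(\P)$. The letter $c$ stands
for positive constants that may change from line to line. They never
depend on $f$ or on the discretization parameters.

\subsection{A Lower Bound}

The following bound is obtained by grouping the functionals from DMR
(Thm.\ 3). It will make subsequences unnecessary.

\begin{theorem}\label{tlow}
For all integers $n\ge1$ and $n'>4n$,
\[
e_n^\ran\ge\frac{q_{4n}-q_{n'}}{64\,n^{1/2}\,\ln n'}.
\]
\end{theorem}

\begin{proof}
Suppose that $g_1,\dots,g_{4n}$ are non-zero on pairwise disjoint sets
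and that all sums $\sum\pm g_i$ belong to $F$. Then
$e_n^\ran\ge\frac14n^{1/2}\min_iS(g_i)$ by a result of Bakhvalov and
Novak, see DMR (Prop.\ 1).

Let $r>4n$, choose $x_1,\dots,x_r$ with
$\E\min_j\|X-x_j\|\le q_r+\eps$, and put
\[
f_i(x)=\tfrac12\bigl(\min_{j\ne i}\|x-x_j\|-\min_j\|x-x_j\|\bigr).
\]
These functionals belong to $F$ and are non-zero on disjoint sets.
Hence their combinations with coefficients $0,\pm1$ belong to $F$, too.
Moreover, $S(f_i)\ge(q_{r-1}-q_r-\eps)/2$. Form $4n$ disjoint groups of
size $\lfloor r/(4n)\rfloor\ge r/(8n)$, and let the $g_i$ be their sums.
For $\eps\to0$ we get
\[
q_{r-1}-q_r\le64\,n^{1/2}e_n^\ran/r.
\]
Now sum over $4n<r\le n'$.
\end{proof}

\subsection{A Criterion for Small Entropy}

Since $F_0$ is convex and symmetric, its entropy is small as soon as
every element of large norm is detected by one of a few linear tests.
An exponentially weak detection suffices.

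\begin{lemma}\label{lent}
Let $\E\|X\|^2<\infty$, and let $\delta$ be a positive, regularly
varying function. Suppose that for every sufficiently large power of
two $M$ there is a subspace $V\subset L_2(\P)$ with
$\dim V\le e^{cM}$ and
\[
\|f(X)\|_2\le e^{cM}\,\|\Pi_Vf(X)\|_2+\delta(M),\qquad f\in F_0.
\]
Then $\eta_s\preceq\delta(\ln s)$.
\end{lemma}

\begin{proof}
Let $f,g\in F_0$ have distance greater than $4\delta(M)$ in $L_2(\mu)$.
The assumption, applied to $(f-g)/2$, shows that the projections of
$f(X)$ and $g(X)$ have distance greater than $2\delta(M)e^{-cM}$. All
such projections lie in a ball in $V$ of radius $(\E\|X\|^2)^{1/2}$.
By comparison of volumes, a $4\delta(M)$-separated subset of $F_0$ has
at most $\exp(e^{c'M})$ elements, with another constant $c'$. Take a
maximal such subset, and let $M$ be maximal with $e^{c'M}\le s$.
\end{proof}

\section{Finite-dimensional Sampling and Control Variates}\label{s3}

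We select a control variate from a net by empirical risk minimization,
cf.\ Benedek, Itai (1991), and then use the classical separation of the
main part, see, e.g., Novak (1988).

\begin{theorem}\label{tup}
Let $\E\|X\|^4<\infty$. For all integers $n\ge2$ and $k\ge\ln n$ there
is a real number algorithm with $2n+1$ evaluations, with cost at most
$c\,kn$, and with error at most
\[
c\,\Bigl(q^{(4)}_{2^k}+d^{(4)}_k
+n^{-1/2}\bigl(\eta_{\sqrt n}+n^{-1/24}\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Take an almost optimal set of $2^k$ points and an almost optimal
subspace $\XX_0$ of dimension at most $k$. Let $X'$ be a point of this
set nearest to $X$, and let $Y$ be a point of $\XX_0$ nearest to $X'$.
Since $\|X-Y\|\le2\|X-X'\|+\dist(X,\XX_0)$, we may assume that
\[
\rho:=(\E\|X-Y\|^4)^{1/4}\le2q^{(4)}_{2^k}+d^{(4)}_k+1/n.
\]
In particular, $\E\|Y\|^4\le c$. Let $\nu$ be the distribution of $Y$.
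Fix a net $\mathcal N\subset F_0$ for $F_0$ in $L_2(\mu)$ with radius
$\eta=\eta_{\sqrt n}+1/n$ and at most $e^{\sqrt n}$ elements. It is an
$(\eta+2\rho)$-net in $L_2(\nu)$.

After one evaluation at zero we may assume that $f\in F_0$. Put
$T=n^{1/12}$, let $\widetilde f$ be $f$ rounded towards zero to a
multiple of $T^{-2}$, and define
\[
\ell_g(y)=1_{\{\|y\|\le T\}}\cdot(\widetilde f(y)-g(y))^2,
\qquad g\in\mathcal N.
\]
Take independent copies $Y_1,\dots,Y_{2n}$ of $Y$, let $\widehat g$
minimize $\sum_{i\le n}\ell_g(Y_i)$ over $\mathcal N$, and put
\[
\widehat S(f)=\int\widehat g\,d\nu
+\frac1n\sum_{i=n+1}^{2n}(f-\widehat g)(Y_i).
\]
We have $0\le\ell_g\le4T^2$ and
$|\int\ell_g\,d\nu-\int(f-g)^2d\nu|\le c/T$. By Hoeffding's inequality
and a union bound,
\[
\E\max_{g\in\mathcal N}\Bigl|\frac1n\sum_{i\le n}\ell_g(Y_i)
-\int\ell_g\,d\nu\Bigr|\le c\,T^2n^{-1/4}=c/T.
\]
Hence $\E\int(f-\widehat g)^2d\nu\le(\eta+2\rho)^2+c/T$. Given
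$Y_1,\dots,Y_n$, the output has mean $\int f\,d\nu$ and variance at most
$n^{-1}\int(f-\widehat g)^2d\nu$. Since $|S(f)-\int f\,d\nu|\le\rho$,
the error bound follows.

Each $Y_i$ is generated from one uniform random number by binary search
with $k$ comparisons. If $\|Y_i\|\le T$, then $\widetilde f(Y_i)$ is
found with at most $c\ln n$ comparisons. The outcomes of these
comparisons determine the coordinates of the points $Y_i$, the
functional $\widehat g$, and the numbers $\widehat g(Y_i)$ and
$\int\widehat g\,d\nu$. All these numbers are therefore constants in
the respective branch of a finite program, and every branch has cost
at most $c\,kn$.
\end{proof}

\begin{rem}
The length of this program is exponential in $kn$. As usual in
information-based complexity, neither the length nor the
precomputation of constants that are independent of $f$ is charged,
see Traub, Wasilkowski, Wo\'zniakowski (1988). The lower bounds below
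only count the cost of evaluating $f$. Consequently all our results
also hold if nothing else is charged.
\end{rem}

For $\alpha>0$, $\beta\in\R$, and $s\ge2$ put
$\psi(s)=s^{-1/\alpha}(\ln s)^{\beta/\alpha}$.

\begin{cor}\label{cmain}
Suppose that
\begin{equation}\label{order}
q_n^{(r)}\asymp\psi(\ln n),\qquad d_k^{(r)}\asymp\psi(k)
\end{equation}
for $r\in\{1,4\}$. Then
\begin{equation}\label{low}
e_n^\ran\succeq n^{-1/2}\,\psi(\ln n)\,(\ln n)^{-1},\qquad
\eps_N^\ran\succeq\cR_1(N).
\end{equation}
If, in addition, $\eta_s\preceq\psi(\ln s)(\ln s)^{-\theta}$, then
\begin{equation}\label{up}
e_n^\ran\preceq n^{-1/2}\,\psi(\ln n)\,(\ln n)^{-\theta},\qquad
\eps_N^\ran\preceq\cR_\theta(N).
\end{equation}
\end{cor}

\begin{proof}
If $n'$ is a sufficiently high fixed power of $n$, then
$q_{4n}-q_{n'}\succeq\psi(\ln n)$. Thus Theorem \ref{tlow} gives the
lower bound for $e_n^\ran$. The upper bound for $e_n^\ran$ follows from
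Theorem \ref{tup} with $k\to\infty$.

Put $k_N=\lceil\cR_\theta(N)^{-\alpha}(\ln N)^\beta\rceil$ and
$n_N=\lceil N/k_N\rceil$. Then
\[
\psi(k_N)\asymp\cR_\theta(N)\asymp
n_N^{-1/2}\,\psi(\ln n_N)\,(\ln n_N)^{-\theta}.
\]
Theorem \ref{tup} with these parameters gives the upper bound for
$\eps_N^\ran$. For the lower bound take $\theta=1$ and use
$\eps_N^\ran\ge\inf_{kn\le N}\max(e_n^\ran,d_k)$ from DMR (Prop.\ 2),
observing that $kn\le N$ implies $k\le k_N$ or $n\le n_N$.
\end{proof}

\section{Randomized Algorithms for Diffusion Processes}\label{s4}

Let $\mu$ be the distribution of the solution of
\[
dX_t=a(X_t)\,dt+b(X_t)\,dW_t,\qquad X_0=u_0\in\R^m,
\]
on $[0,1]$, where $W$ is an $m$-dimensional Brownian motion. We assume
that
\begin{itemize}
\item[(i)] $a:\R^m\to\R^m$ is Lipschitz continuous,
\item[(ii)] $b:\R^m\to\R^{m\times m}$ has bounded derivatives of order
one and two,
\item[(iii)] $\mu$ is not a Dirac measure.
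\end{itemize}
In place of (iii), DMR require that $\det b(u_0)\ne0$ and that $b$ is
$C^\infty$ near $u_0$. Let $\XX$ be $C=C([0,1],\R^m)$ or
$L_p=L_p([0,1],\R^m)$ with $1\le p<\infty$.

\begin{prop}\label{pq}
For every $r>0$ we have $q_n^{(r)}\asymp(\ln n)^{-1/2}$ and
$d_k^{(r)}\asymp k^{-1/2}$.
\end{prop}

\begin{prop}\label{pent}
We have $\eta_s\preceq(\ln s)^{-3/2}$.
\end{prop}

Proposition \ref{pq} is a small extension of DMR (Prop.\ 3), while
Proposition \ref{pent} is the core of the paper. The proofs are given in
Sections \ref{ssq} and \ref{ssent}. Corollary \ref{cmain} with
$\alpha=2$, $\beta=0$, and $\theta=1$ now yields the exact orders.

\begin{theorem}\label{tdiff}
Under assumptions {\rm(i)--(iii)},
\[
\eps_N^\ran\asymp N^{-1/4}\,(\ln N)^{-3/4},\qquad
e_n^\ran\asymp n^{-1/2}\,(\ln n)^{-3/2}.
\]
\end{theorem}

\subsection{Preliminaries}

Let $\xi,\xi'$ be independent copies of a centered Gaussian element,
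and let $\nabla$ be the gradient along its Cameron--Martin space. For
$G$ in the Gaussian Sobolev space $\mathbb D^{1,2}$ and $\vartheta\ge0$,
\begin{equation}\label{mp}
\E\,|G(\xi)-G(\xi\cos\vartheta+\xi'\sin\vartheta)|
\le\vartheta\cdot\E\,|\nabla G(\xi)|.
\end{equation}
This inequality of Maurey and Pisier follows by differentiation in
$\vartheta$, see Pisier (1986). In particular,
$\E|G-\E G|\le\frac\pi2\,\E|\nabla G|$. As in the proof of Cheeger's
inequality, we will apply \eqref{mp} to signed squares, using
\begin{equation}\label{sq}
|v-w|^2\le2\,\bigl|v|v|-w|w|\bigr|,\qquad v,w\in\R.
\end{equation}

For the proof of Proposition \ref{pent} we may assume that $m\ge2$, by
adding a zero component, and that $W$ is defined on the whole real line.
Put $m'=m(m-1)/2$. For $I=[s,t]$ let $A_I\in\R^{m'}$ consist of the
L\'evy areas
\[
A_I^{ij}=\tfrac12\int_s^t
\bigl((W^i_r-W^i_s)\,dW^j_r-(W^j_r-W^j_s)\,dW^i_r\bigr),\qquad i<j,
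\]
and put $\Sigma_I=(W_t-W_s,A_I)$. Chen's relation states that
$\Sigma_{[s,t']}=\Sigma_{[s,t]}\Sigma_{[t,t']}$ for the group law
\[
(v,A)(v',A')=(v+v',A+A'+\tfrac12v\wedge v'),
\]
whose translations preserve the Lebesgue measure. The vector
$\Sigma_{[0,1]}$ has moments of all orders and a bounded density $p$,
namely the heat kernel of this group, see Varopoulos, Saloff-Coste,
Coulhon (1992, Chap.\ IV). Hence $\int p^{1/2}<\infty$. By scaling,
$\Sigma_I$ has the density
\begin{equation}\label{dens}
|I|^{-m^2/2}\cdot p(|I|^{-1/2}v,|I|^{-1}A).
\end{equation}

Let $E_I$ be the conditional expectation given $\Sigma_I$ and the
increments of $W$ over all intervals that do not overlap $I$. If
$I\subset J$, then $E_IE_J=E_JE_I=E_J$ by Chen's relation. If $I$ and
$J$ do not overlap, then $E_I$ and $E_J$ commute by independence.

For a functional $Z$ of $W$ with Malliavin derivative
$DZ\in L_2(\R,\R^m)$ and an interval $J$ we define, pathwise,
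\[
|DZ|_J=\inf\bigl\{\|DZ-v-\Theta W\|_{L_2(J)}:
v\in\R^m,\ \Theta\in\R^{m\times m},\ \Theta^*=-\Theta\bigr\}.
\]
This is the size of the derivative in those directions on $J$ that
leave $\Sigma_J$ unchanged. Finally, for $K\ge1$ let $I^K$ be the
interval of length $(1+m'K)|I|$ with the same left endpoint as $I$.

The next lemma is a weak Poincar\'e inequality for $E_I$. In its proof
we resample the Brownian bridge on $I$ and compensate the resulting
change of area on $I^K\setminus I$.

\begin{lemma}\label{lpoin}
For every $I$ and $K\ge1$ there is an event $B_{I,K}$, which is
determined by the increments of $W$ on $I^K$, such that
$\P(B_{I,K})\le c_rK^{-r}$ for every $r>0$ and
\[
\|Z-E_IZ\|_2^2\le c\,\E\bigl(|Z|\cdot|DZ|_{I^K}\bigr)
+c\,\E\bigl(Z^2\,1_{B_{I,K}}\bigr)
\]
for every $Z\in\mathbb D^{1,2}$. The constants do not depend on $I$,
$K$, or $Z$.
\end{lemma}

\begin{proof}
By scaling and density we may assume that $I=[0,1]$ and that $Z$ is a
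smooth function of finitely many values of $W$, which is bounded
together with its derivatives.

\emph{Step 1.} Split $[1,1+m'K]$ into intervals $J_{ij}$ of length $K$,
where $i<j$. Let $g_{ij}$ be the projection of $W^i$ in $L_2(J_{ij})$
onto the orthogonal complement of the constants and of all $W^l$ with
$l\ne i,j$. Extend it by zero, and put
\[
\lambda_{ij}=\|g_{ij}\|_{L_2},\qquad
\zeta_{ij}=\lambda_{ij}^{-1}\int g_{ij}\,dW^j.
\]
The integral is a Wiener integral, given the components other than
$W^j$. We claim that
\begin{equation}\label{lam}
\P(\lambda_{ij}\le\eps K)\le c_r\,\eps^r,\qquad r\in\N.
\end{equation}
Indeed, rescale $J_{ij}$ to $[0,1]$ and condition on the components
other than $W^i$. The span of the first $r+m$ Karhunen--Lo\`eve
functions of the Brownian motion contains an $r$-dimensional subspace
of the above complement. The projection of $W^i$ onto this subspace is
Gaussian, and its covariance is bounded from below by the $(r+m)$-th
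eigenvalue. This proves \eqref{lam}.

Let $\overline W_t=W_t-tW_1$ on $I$ and $\overline W=0$ elsewhere. With
the unit vectors $\ee_j\in\R^m$ we define $W^\circ$ by
\[
W=W^\circ+\overline W
+\sum_{i<j}\zeta_{ij}\,\lambda_{ij}^{-1}\,\ee_j\int_0^\cdot g_{ij}(s)\,ds.
\]
The term with index $ij$ vanishes outside of $J_{ij}$ and only affects
the $j$-th component. Hence all $g_{ij}$ are functions of $W^\circ$.
Conditioning, on each $J_{ij}$, on the components other than $W^j$
shows that $W^\circ$, $\overline W$, and $\zeta$ are independent and
that $\zeta$ is standard normal in $\R^{m'}$.

\emph{Step 2.} Put $R=K^{1/4}$, $A=A_I$,
$\Lambda=\operatorname{diag}(\lambda_{ij})$, and
\[
u=\zeta+\Lambda^{-1}A,\qquad\Xi=|A|+\|W\|_{L_2(I)}.
\]
Define
\[
\Omega_0=\{\min\lambda_{ij}\ge R^2,\ |u|\le R\},\qquad
B=B_{I,K}=\Omega_0^c\cup\{\Xi\ge R\}.
\]
The bound for $\P(B)$ follows from \eqref{lam}, since $\zeta$ and $\Xi$
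have moments of all orders.

Both $A$ and $\Xi$ are functions of $(W^\circ,\overline W)$, so that
$(W^\circ,u,\overline W)$ may serve as coordinates. Let $\widetilde\P$
be the measure under which these coordinates are independent, $W^\circ$
and $\overline W$ keep their distributions, and $u$ is standard normal.
On $\Omega_0\cap\{|A|\le2R\}$ we have $|\Lambda^{-1}A|\le2/R$, and
therefore
\begin{equation}\label{rn}
d\P/d\widetilde\P
=\exp\bigl(\langle u,\Lambda^{-1}A\rangle-\tfrac12|\Lambda^{-1}A|^2\bigr)
\in[e^{-4},e^2].
\end{equation}

Let $\nabla$ be the gradient with respect to $\overline W$ for fixed
$(W^\circ,u)$. Its directions are given by $h\in L_2(I,\R^m)$ with
$\int h=0$. Put $w_{ij}=W^i\ee_j-W^j\ee_i$. Integration by parts yields
$\langle\nabla A^{ij},h\rangle=\langle w_{ij},h\rangle$, whence
\[
\langle\nabla Z,h\rangle=\langle DZ,\widetilde h\rangle,\qquad
\widetilde h=h-\sum_{i<j}\lambda_{ij}^{-2}\,
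\langle w_{ij},h\rangle\,g_{ij}\,\ee_j.
\]
By the choice of $g_{ij}$, the product
$\langle w_{i'j'},g_{ij}\ee_j\rangle$ equals $\lambda_{ij}^2$ for
$(i',j')=(i,j)$ and vanishes otherwise. Thus $\widetilde h$ is
orthogonal to all $w_{ij}$ and to the constants, i.e., to all functions
$v+\Theta W$ with $\Theta^*=-\Theta$. On $\Omega_0\cap\{\Xi\le2R\}$ we
also have $\|\widetilde h\|_{L_2}\le c\|h\|_{L_2}$, and we conclude that
\begin{equation}\label{grad}
|\nabla Z|\le c\,|DZ|_{I^K},\qquad|\nabla\Xi|\le c\,R
\end{equation}
on this set.

\emph{Step 3.} Put
\[
G=\min\bigl(1,(2-\Xi/R)_+\bigr)\cdot Z|Z|,\qquad
\overline G=\widetilde\E(G\,|\,W^\circ,u).
\]
By \eqref{grad}, on $\Omega_0$,
\begin{equation}\label{gradG}
|\nabla G|\le c\,1_{\{\Xi\le2R\}}
\bigl(|Z|\cdot|DZ|_{I^K}+Z^2\,1_B\bigr).
\end{equation}
Define $Z'$ by $Z'|Z'|=\overline G$ on
$\Omega_1=\Omega_0\cap\{|A|\le R\}$ and by $Z'=0$ elsewhere. As a
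function of $(W^\circ,u,A)$ it satisfies $E_IZ'=Z'$, so that
$\|Z-E_IZ\|_2\le\|Z-Z'\|_2$. From \eqref{sq} we get
\[
|Z-Z'|^2\le2\cdot1_{\Omega_1}|G-\overline G|+2Z^2\,1_B.
\]
Finally, \eqref{rn}, \eqref{mp}, and again \eqref{rn} give
\[
\E\bigl(1_{\Omega_1}|G-\overline G|\bigr)
\le c\,\widetilde\E\bigl(1_{\Omega_0}|G-\overline G|\bigr)
\le c\,\widetilde\E\bigl(1_{\Omega_0}|\nabla G|\bigr)
\le c\,\E\bigl(1_{\Omega_0}|\nabla G|\bigr).
\]
It remains to insert \eqref{gradG}.
\end{proof}

\subsection{Proof of Proposition \ref{pq}}\label{ssq}

The upper bounds for $\XX=C$ are established in DMR (Lemma 6 and proof
of Prop.\ 3), by an argument that only uses the Lipschitz continuity of
$a$ and $b$. It suffices to add the lower bounds for $\XX=L_1$.

By (iii), the process $b(X)$ does not vanish identically. Hence there
are a compact set $U$, on which some fixed row of $b$ has no zero, and
an interval $[t_0,t_0+\tau]$ such that the event $\Omega_U$ that $X$
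stays in $U$ during this interval has positive probability. If $X$
starts in $U$, the corresponding component of its increment over time
$h$ is a normal variable with standard deviation at least $c\sqrt h$,
plus a term whose $L_2$-norm is $O(h)$. Thus there is $c_0>0$ such that,
for small $h$, the increment falls into any given ball of radius
$c_0\sqrt h$ with probability at most $1/64$.

Fix $x\in L_1$ and a large integer $\ell$, and put $h=\tau/(\ell+1)$.
For $s\in[0,h]$ consider the $\ell$ increments of $X-x$ along the grid
$t_0+s+ih$, $0\le i\le\ell$. Let $N_s$ count those of norm greater than
$c_0\sqrt h$. The Markov property and a union bound yield
\[
\P(\Omega_U\cap\{N_s\le\ell/2\})\le2^\ell\cdot64^{-\ell/2}=4^{-\ell}.
\]
Moreover, $\|X-x\|_{L_1}\ge\frac12c_0\sqrt h\int_0^hN_s\,ds$. By
Fubini's theorem and Markov's inequality,
\[
\P\bigl(\Omega_U\cap\{\|X-x\|_{L_1}<c_0\ell h^{3/2}/8\}\bigr)
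\le2\cdot4^{-\ell}.
\]
Choose $\ell\asymp\ln n$ with $4n\cdot4^{-\ell}\le\P(\Omega_U)$. Then
$n$ balls of radius $c\,\ell^{-1/2}$ miss a set of measure at least
$\P(\Omega_U)/2$, so that $q_n^{(r)}\succeq(\ln n)^{-1/2}$ for every
$r>0$.

For the widths we argue as in DMR. Creutzig's inequality, see DMR
(Lemma 2), gives
\[
\ell^{1/2}\preceq\sup_{n\le2^\ell}\ln n\cdot q_n^{(r/2)}
\preceq\sup_{k\le\ell}k\cdot d_k^{(r)}.
\]
Since $k\,d_k^{(r)}\preceq k^{1/2}$, the last supremum is attained at
some $k\ge c\,\ell$. By monotonicity, $d_k^{(r)}\succeq k^{-1/2}$. \qed

\subsection{Proof of Proposition \ref{pent}}\label{ssent}

We verify the assumption of Lemma \ref{lent} with $\delta(M)=M^{-3/2}$.
It suffices to do so for $\XX=C$, which has the largest Lipschitz class.

Fix a power of two $M$. For $\sigma\in\{0,1/3\}$ the intervals
$\sigma+[i/M,(i+1)/M]$, $i\in\Z$, that overlap $[0,1]$ are called roots.
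Let $\cD^\sigma_l$ consist of the intervals obtained from the roots by
$l$ bisections, and put $\cD^\sigma=\bigcup_{l\ge0}\cD^\sigma_l$. The
use of these two grids is borrowed from the one-third trick of harmonic
analysis.

\begin{lemma}\label{lenergy}
There is a constant $c_1$ such that, for both $\sigma$ and every
$Z=f(X)$ with $f\in F_0$,
\[
\sum_{I\in\cD^\sigma}\|Z-E_IZ\|_2^2
\le c_1\bigl(M\,\|Z\|_2^2+M^{-2}\bigr).
\]
\end{lemma}

\begin{proof}
The constants below depend on the equation only through $m$ and bounds
for $u_0$, $a(0)$, $b(0)$, $a'$, $b'$, and $b''$. By mollification,
piecewise linear interpolation, and Fatou's lemma we may therefore
assume that $a$ and $b$ are smooth with bounded derivatives, and that
$f(x)=\phi(x(t_1),\dots,x(t_r))$ with a smooth function $\phi$
satisfying $\sum_i|\nabla_i\phi|\le1$.

Extend $X$ to $[0,\infty[$, let $\Phi$ be the derivative of the flow,
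and let $b_j$ be the $j$-th column of $b$. On bounded intervals the
suprema of $|X|$, $|\Phi|$, and $|\Phi^{-1}|$ have bounded moments of
every order, and
\[
D_s^jZ=\langle\nu_s,U_s^j\rangle,\qquad
\nu_s=1_{\{s\ge0\}}\sum_{t_i\ge s}\Phi_{t_i}^*\nabla_i\phi,\qquad
U_s^j=\Phi_s^{-1}b_j(X_s),
\]
see Nualart (2006, Secs.\ 2.2, 2.3). The supremum and the total
variation of $\nu$ are at most $2\sup_{t\le1}|\Phi_t|$. By It\^o's
formula,
\[
dU^j=\sum_i\Gamma^{ji}\,dW^i+\gamma^j\,ds,\qquad
\Gamma^{ji}=\Phi^{-1}(b_j'b_i-b_i'b_j)(X)=-\Gamma^{ij}.
\]
The drift $\gamma$ involves one derivative of $a$ and two derivatives
of $b$. Hence (i) and (ii) imply $\|\gamma_s\|_4\le c$ and
$\|\Gamma_s-\Gamma_t\|_4\le c|s-t|^{1/2}$ on bounded intervals. For
$s<0$ put $\Gamma_s=\Gamma_0$ and $U_s=U_0+\Gamma_0W_s$. The
Burkholder--Davis--Gundy inequality shows that
\[
\varrho_{t,s}=U_s-U_t-\Gamma_t(W_s-W_t)
\]
satisfies $\|\varrho_{t,s}\|_4\le c\,(s-t)$ for $-1\le t\le s\le m'+2$.

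Let $J$ be a subinterval of this range with left endpoint $t$. Since
$\Gamma_t$ is skew-symmetric in $i,j$, the function
$s\mapsto\langle\nu_t,U_t+\Gamma_t(W_s-W_t)\rangle$ is of the form
$v+\Theta W_s$ with $\Theta^*=-\Theta$. Consequently,
\[
|DZ|_J\le|J|^{1/2}\cdot\operatorname{var}_J(\nu)\cdot\sup_J|U|
+|\nu_t|\cdot\|\varrho_{t,\cdot}\|_{L_2(J)},
\]
where $\operatorname{var}_J$ is the total variation on $J$.

Put $K_l=2^{l/6}$. There are at most $2^{l+1}M$ intervals $I^{K_l}$
with $I\in\cD_l^\sigma$. Their length is at most $cK_l/(2^lM)$, and
every point belongs to at most $cK_l$ of them. Hence
\begin{equation}\label{sum1}
\Bigl\|\sum_{l\ge0}\sum_{I\in\cD_l^\sigma}|DZ|_{I^{K_l}}\Bigr\|_2
\le c\sum_{l\ge0}K_l^{3/2}(2^lM)^{-1/2}\le c\,M^{-1/2}.
\end{equation}

Let $Q$ count how many of the events $B_{I,K_l}$ with $l\ge0$ and
$I\in\cD_l^\sigma$ occur. Their probabilities $p_l$ decay faster than
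any power of $2^{-l}$, so that $\E Q\le cM$. The events on level $l$
split into at most $cK_l$ families of independent events. By the
Marcinkiewicz--Zygmund inequality,
\[
\|Q-\E Q\|_{12}\le c\sum_{l\ge0}K_l\,(2^lM)^{1/2}p_l^{1/12}
\le c\,M^{1/2}.
\]
Since $Q\le\E Q+M+M^{-5}|Q-\E Q|^6$ and $\|Z\|_4\le c$, we obtain
\begin{equation}\label{sum2}
\E(Z^2Q)\le c\,M\|Z\|_2^2+c\,M^{-2}.
\end{equation}
Now sum the inequalities from Lemma \ref{lpoin}, and use \eqref{sum1},
\eqref{sum2}, and $2M^{-1/2}\|Z\|_2\le M\|Z\|_2^2+M^{-2}$.
\end{proof}

A finite set $\cT\subset\cD^\sigma$ is called a forest if it contains
the parent of each of its elements other than roots. Its leaves are the
maximal intervals in $\cD^\sigma\setminus\cT$. There are at most
$M+1+\#\cT$ leaves, and they partition the union of the roots. Their
endpoints are called knots. Let $\Sigma_\cT$ be the family of all
$\Sigma_{[-1/M,t]}$, where $t$ is a knot of $\cT$. We show that forests
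in different grids share only a limited amount of information.

\begin{lemma}\label{linfo}
Let $L\ge M$, and let $\cT\subset\cD^0$ and $\cT'\subset\cD^{1/3}$ be
forests with at most $L$ elements. The distribution of
$(\Sigma_\cT,\Sigma_{\cT'})$ has a density $\kappa_{\cT,\cT'}$ with
respect to the product of its marginals, and
\[
\E\bigl(\kappa_{\cT,\cT'}^{1/4}(\Sigma_\cT,\Sigma_{\cT'})\bigr)\le e^{cL}.
\]
\end{lemma}

\begin{proof}
There are at most $cL$ knots, and none belongs to both forests. For a
knot $t$ let $\ell(t)$ be the distance to the preceding knot of the same
forest, and let $\ell_*(t)$ be the distance to the preceding knot of
either forest. If there is no such knot, use the point $-1/M$. We claim
that
\begin{equation}\label{ratio}
\prod_t\ell(t)/\ell_*(t)\le e^{cL}.
\end{equation}

Extend both systems of leaves to partitions of $\R$ by intervals of
length $1/M$. Suppose that $\ell_*(t)<\ell(t)$. Then $\ell(t)$ is the
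length of the leaf that ends at $t$, and $t-\ell_*(t)$ is the left
endpoint of the leaf $J$ of the other forest that contains $t$. The
sets $2^{-l}\Z$ and $1/3+2^{-l}\Z$ have distance $2^{-l}/3$. Hence
$\ell_*(t)\ge\min(\ell(t),|J|)/3$, and
\[
\ell(t)/\ell_*(t)\le3\cdot2^{n(t)},
\]
where $n(t)$ counts the intervals in the other forest that contain $t$
and have length at most $\ell(t)$. No interval is counted for two knots
$t_1<t_2$. Indeed, both would be interior points, so that its length
would exceed $\ell(t_2)$. Thus $\sum_tn(t)\le2L$, which proves
\eqref{ratio}.

By Chen's relation, the Lebesgue densities of $\Sigma_\cT$, of
$\Sigma_{\cT'}$, and of the pair are products of the densities
\eqref{dens} over the gaps between the respective knots. Since $p$ is
bounded, \eqref{ratio} implies
\[
\kappa_{\cT,\cT'}(\Sigma_\cT,\Sigma_{\cT'})\le e^{cL}/(\pi\,\pi').
\]
Here each of $\pi$ and $\pi'$ is a product of at most $cL$ independent
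copies of $p(\Sigma_{[0,1]})$. Since $\int p^{1/2}<\infty$, both
$\E\pi^{-1/2}$ and $\E(\pi')^{-1/2}$ are at most $e^{cL}$. Apply the
Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pent}]
Put $L=\lceil32c_1\rceil M$. For a forest $\cT$ consider the orthogonal
projection
\[
P_\cT=\prod_{I\in\cT}(1-E_I)\prod_{I\text{ leaf of }\cT}E_I,
\]
whose norm on $L_4(\P)$ is at most $2^{\#\cT}$. Let $\cH$ be the space
of square integrable functionals of $W|_{[0,1]}$. For $Z\in\cH$ the
variable $P_\cT Z$ is a function of $\Sigma_\cT$.

Let $P^\sigma$ be the sum of the $P_\cT$ over all forests in
$\cD^\sigma$ with at most $L$ elements. Depth-first search encodes such
a forest by $M+1+2L$ bits, so that there are at most $2^{4L}$ terms. The
projections $1-E_I$ with $I\in\cD^\sigma$ commute, and $(1-E_I)E_J=0$
for $I\subset J$. Therefore $P^\sigma$ is the spectral projection of
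$\sum_{I\in\cD^\sigma}(1-E_I)$ for the set $[0,L]$.

Let $Z=f(X)$ with $f\in F_0$ and $\|Z\|_2\ge M^{-3/2}$. By Lemma
\ref{lenergy},
\[
\|Z-P^\sigma Z\|_2^2\le2c_1M\,\|Z\|_2^2/L\le\|Z\|_2^2/16
\]
for both $\sigma$, and hence
\begin{equation}\label{half}
\E(P^0Z\cdot P^{1/3}Z)\ge\|Z\|_2^2/2.
\end{equation}

For a constant $c_2$ define an operator $T$ on $\cH$ by
\[
\langle Z_1,TZ_2\rangle=\sum_{\cT,\cT'}
\E\Bigl(P_\cT Z_1\cdot P_{\cT'}Z_2\cdot
1_{\{\kappa_{\cT,\cT'}(\Sigma_\cT,\Sigma_{\cT'})\le e^{c_2L}\}}\Bigr),
\]
where the sum extends over the pairs of forests that occur in $P^0$ and
$P^{1/3}$. Each term is given by two contractions and an integral
operator between probability spaces, whose kernel is bounded by
$e^{c_2L}$. Thus the Hilbert--Schmidt norm satisfies
$\|T\|_{\mathrm{HS}}\le2^{8L}e^{c_2L}$. By H\"older's inequality,
Markov's inequality, and Lemma \ref{linfo},
\[
\bigl|\E(P^0Z\cdot P^{1/3}Z)-\langle Z,TZ\rangle\bigr|
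\le2^{10L}\,\|Z\|_4^2\,\bigl(e^{cL-c_2L/4}\bigr)^{1/2}.
\]
Fix $c_2$, independently of $M$ and $f$, so large that the right-hand
side is at most $M^{-3}/4$. Then \eqref{half} implies
$\|TZ\|_2\ge\|Z\|_2/4$.

Let $V$ be spanned by the eigenvectors of $T^*T$ with eigenvalues
greater than $1/64$. This space does not depend on $f$, and
$\dim V\le64\|T\|_{\mathrm{HS}}^2\le e^{cM}$. Furthermore,
\[
\|Z\|_2/4\le\|TZ\|_2\le\|T\|\cdot\|\Pi_VZ\|_2+\|Z\|_2/8.
\]
We conclude that $\|f(X)\|_2\le e^{cM}\|\Pi_Vf(X)\|_2+M^{-3/2}$ for
every $f\in F_0$, and Lemma \ref{lent} applies.
\end{proof}

\section{Randomized Algorithms for Gaussian Measures}\label{s5}

Let $\mu$ be a centered Gaussian measure that satisfies \eqref{sb}.
Then \eqref{order} holds for every $r>0$ by results of Dereich and
Creutzig, see DMR (Prop.\ 5).

By a representation of $\mu$ we mean a series $X=\sum_j\xi_jx_j$ with
distribution $\mu$ that converges in mean square, where
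$x_j\in\XX\setminus\{0\}$ and the $\xi_j$ are independent and standard
normal. Let $B^*$ be the unit ball of $\XX^*$. For a real sequence $w$
put
\[
\|w\|_\un=\sup_{y\in B^*}\sum_j|w_j\,y(x_j)|
=\sup_{J,\,\pm}\Bigl\|\sum_{j\le J}\pm w_jx_j\Bigr\|.
\]
We consider the following unconditionality assumption.
\begin{itemize}
\item[(U)] For some representation,
$-\ln\P(\|\xi\|_\un\le\eps)\preceq\varphi(\eps)$ as $\eps\to0$.
\end{itemize}

\begin{theorem}\label{tgauss}
The lower bounds \eqref{low} hold. The upper bounds \eqref{up} hold with
\begin{itemize}
\item[(a)] $\theta=1/2$ in every case,
\item[(b)] $\theta=1/2+1/p$ if $\XX$ is B-convex and of cotype $p$,
\item[(c)] $\theta=1$ if {\rm(U)} is satisfied.
\end{itemize}
In particular, under {\rm(U)} as well as in B-convex spaces of cotype
two,
\[
e_n^\ran\asymp n^{-1/2}\,(\ln n)^{-1-1/\alpha}\,(\ln\ln n)^{\beta/\alpha},
\qquad\eps_N^\ran\asymp\cR_1(N).
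\]
\end{theorem}

Put $\omega(t)=-\ln(1-e^{-t})$. In the next lemma the bound with
$\Delta_2$ is the usual Hermite estimate, cf.\ Adcock, Griebel, Maier
(2024). The bound with $\Delta_1$ relies on \eqref{mp} and \eqref{sq}.

\begin{lemma}\label{lherm}
Consider a representation and weights $w_j>0$ with
$\sum_j\omega(w_j)\le c_0M$, and put
\[
\Delta_i=\sup_{y\in B^*}\Bigl(\sum_jw_j\,|y(x_j)|^i\Bigr)^{1/i},
\qquad i=1,2.
\]
There is a subspace $V\subset L_2(\P)$ with $\dim V\le e^{(1+15c_0)M}$
such that
\[
\|f(X)\|_2\le\|\Pi_Vf(X)\|_2
+c\,\min\bigl(\Delta_1/M,\ \Delta_2/M^{1/2}\bigr),\qquad f\in F.
\]
\end{lemma}

\begin{proof}
For a finitely supported multi-index $\mathbf r$ put
$\lambda(\mathbf r)=\sum_jw_jr_j^{1/4}$. Let $V$ be spanned by the
normalized Hermite polynomials in $\xi$ with $\lambda(\mathbf r)\le M$.
For $0<z<1$,
\[
\sum_{r\ge0}z^{r^{1/4}}\le\sum_{i\ge0}\bigl((i+1)^4-i^4\bigr)z^i
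=\frac{1+11z+11z^2+z^3}{(1-z)^4}\le(1-z)^{-15}.
\]
Hence
$\dim V\le e^M\sum_{\mathbf r}e^{-\lambda(\mathbf r)}\le e^{(1+15c_0)M}$.

Let $g:\R\to\R$ be Lipschitz continuous with Hermite coefficients
$\widehat g(r)$. Mehler's formula, \eqref{sq}, and \eqref{mp} with
$G=g|g|$ and $\cos\vartheta=e^{-t}$ give
\[
\sum_r(1-e^{-rt})\,\widehat g(r)^2
\le c\,\min(1,t^{1/2})\cdot\E|g(\xi_1)g'(\xi_1)|.
\]
Integrate with respect to $t^{-5/4}\,dt$ to obtain
\begin{equation}\label{oned}
\sum_rr^{1/4}\,\widehat g(r)^2\le c\,\E|g(\xi_1)g'(\xi_1)|.
\end{equation}

It suffices to prove the assertion for $Z=f(\sum_{j\le J}\xi_jx_j)$ in
place of $f(X)$. By the theorems of Rademacher and Hahn--Banach, at
almost every point there is $y\in B^*$ with $\partial_jZ=y(x_j)$ for
all $j\le J$. We apply \eqref{oned} in each variable and get
\[
M\,\|Z-\Pi_VZ\|_2^2
\le\sum_{\mathbf r}\lambda(\mathbf r)\,\widehat Z(\mathbf r)^2
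\le c\,\E\Bigl(|Z|\sum_jw_j|\partial_jZ|\Bigr)\le c\,\Delta_1\|Z\|_2.
\]
Thus $\|Z\|_2^2\le\|\Pi_VZ\|_2^2+c\Delta_1\|Z\|_2/M$, which yields the
first bound. Since $r^{1/4}\le r$, the sum over $\mathbf r$ is also at
most $\E\sum_jw_j|\partial_jZ|^2\le\Delta_2^2$, which yields the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgauss}]
In view of Corollary \ref{cmain} and Lemmas \ref{lent} and \ref{lherm}
it suffices to find, for every large $M$, weights with
$\sum_j\omega(w_j)\preceq M$ and
\[
\min(\Delta_1/M,\Delta_2/M^{1/2})\preceq\psi(M)\,M^{-\theta}.
\]

\emph{Cases {\rm(a)} and {\rm(b)}.} Let $\cH_1$ be the closure of
$\XX^*$ in $L_2(\mu)$, and put
\[
\sigma_i=\inf_{E\subset\cH_1,\ \dim E\le i}\ \sup_{y\in B^*}\dist(y,E),
\qquad\tau(i)=i^{1/2-\theta}\psi(i).
\]
We first show that $\sigma_i\preceq\tau(i)$.

Choose $y_1,\dots,y_i\in B^*$ such that each has distance at least
$\sigma_i/2$ from the span of its predecessors. Successive conditioning
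gives
\[
\mu(\{\|x\|\le\sigma_i/2\})\le\P(|\xi_1|\le1)^i\le e^{-i/3}.
\]
Hence $\sigma_i\preceq\psi(i)$ by \eqref{sb}, as required in case (a).

In case (b) there are operators $P$ of rank at most $i$ with
$\E\|X-PX\|^2\preceq\psi(i)^2$, see Creutzig (2002, Cor.\ 3.4.2) and
DMR (Rem.\ 9). For $h\in\cH_1$ put $x(h)=\E(hX)$. Then
$\sup_{y\in B^*}\dist(y,E)$ is the norm of $h\mapsto x(h)$ on
$E^\perp$. We can thus successively choose orthonormal
$h_1,\dots,h_i$, orthogonal to the functionals that define $P$, with
$\|x(h_l)\|\ge\sigma_{2i}/2$. Since
\[
\sum_{l\le i}h_l\,x(h_l)=\E(X-PX\,|\,h_1,\dots,h_i),
\]
the cotype inequality implies $i^{1/p}\sigma_{2i}\preceq\psi(i)$, as
required.

In both cases we orthonormalize almost optimal subspaces of dimensions
$1,2,4,\dots$ to get an orthonormal basis $(\xi_j)$ of $\cH_1$. With
$x_j=\E(\xi_jX)$ this is a representation, and
$\sum_{j\ge i}y(x_j)^2\preceq\tau(i)^2$ uniformly in $y\in B^*$. Let
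$-\rho<0$ be the index of regular variation of $\tau$, and put
\[
w_j=\min\bigl((j/M)^{3\rho},(j/M)^\rho\bigr).
\]
Then
$\sum_j\omega(w_j)\le M\int_0^\infty\omega(\min(t^{3\rho},t^\rho))\,dt
\le cM$, and summation over dyadic blocks gives
$\Delta_2\preceq\tau(M)$.

\emph{Case {\rm(c)}.} By (U), for a suitable constant $c$, the events
\[
\Omega_l=\{\|\xi\|_\un\le c\,\psi(2^lM)\},\qquad l\ge0,
\]
have probability at least $\exp(-2^lM)$. Put
$v_{jl}=\E(|\xi_j|\mid\Omega_l)$ and $w_j=e^2\sum_lv_{jl}$. Then
\[
\Delta_1\le c\sum_{l\ge0}\psi(2^lM)\preceq\psi(M),
\]
and in particular every $w_j$ is finite. For a finite set $J$ of indices,
Jensen's inequality and $\E\exp(-|\xi_1|/v)\le v$ yield
\[
e^{-\#J}\le\E\Bigl(\exp\Bigl(-\sum_{j\in J}|\xi_j|/v_{jl}\Bigr)
\Bigm|\Omega_l\Bigr)\le\exp(2^lM)\prod_{j\in J}v_{jl}.
\]
Consequently,
\begin{equation}\label{logs}
\sum_j\ln_+\bigl(1/(e\,v_{jl})\bigr)\le2^lM.
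\end{equation}
Let $l(j)$ be the smallest $l$ with $v_{jl}\le e^{-2}$. Then
$w_j\ge l(j)$, and by \eqref{logs} at most $2^lM$ indices satisfy
$l(j)=l$. The indices with $l(j)\ge1$ therefore contribute at most
$M\sum_{l\ge1}2^l\omega(l)\le cM$ to $\sum_j\omega(w_j)$. Since
$\omega(t)\le1+\ln_+(1/t)$, the remaining indices contribute at most
$2M$, again by \eqref{logs}.
\end{proof}

\begin{exmp}
If $\mu$ has a representation in which $(x_j)$ is an unconditional
basic sequence, then $\|\xi\|_\un\le c\|X\|$, and (U) holds. This
applies to every Gaussian measure on a Hilbert space, e.g., to the
Brownian sheet on $L_2([0,1]^d)$. The spaces $L_p$ with $1<p\le2$ are
B-convex and of cotype two, so that no assumption beyond \eqref{sb} is
needed there.
\end{exmp}

\begin{exmp}
Assumption (U) does not require an unconditional basis. Suppose that the
indices of a representation split into blocks $G_1,G_2,\dots$ with
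\[
\#G_l\preceq l^v\,2^l,\qquad\|1_{G_l}\|_\un\preceq l^v\,2^{-\gamma l},
\]
where $\gamma>0$ and $v\ge0$. The event that
\[
|\xi_j|\le\min\bigl(2^{2\gamma(l-l_0)},2^{\gamma(l-l_0)/2}\bigr)
\quad\text{for all $l$ and $j\in G_l$}
\]
has probability at least $\exp(-c\,l_0^v\,2^{l_0})$, and it implies
$\|\xi\|_\un\le c\,l_0^v\,2^{-\gamma l_0}$. Hence (U) holds if
$\alpha=1/\gamma$ and $\beta=v(1+1/\gamma)$.

The fractional Brownian motion with Hurst parameter $H$ has a
representation by the functions
\[
t\mapsto2^{-lH}\bigl(\Psi(2^lt-i)-\Psi(-i)\bigr),\qquad l,i\in\Z,
\]
with a Schwartz function $\Psi$, see Ayache, Taqqu (2003). For $l\ge1$
put the terms with $|i|\le2^{l+1}$ into $G_l$. In a suitable order, the
$C^1([0,1])$-norms of the other terms decay faster than any power, and
we successively add $2^l$ of them to $G_l$. This gives $v=0$, with
$\gamma=H$ for the supremum norm and the $L_p$-norms and with
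$\gamma=H-H'$ for the H\"older norm of order $H'<H$. Taking tensor
products, and joining the blocks $G_l\times G_{l'}$ with the same sum
$l+l'$, we get $v=1$ and $\gamma=H$ for the fractional Brownian sheet on
$C([0,1]^2)$. In each case the resulting values of $\alpha$ and $\beta$
are the known small ball exponents, see DMR (Rem.\ 8) and the
references there. Thus (U) holds, and $\eps_N^\ran\asymp\cR_1(N)$.
\end{exmp}

\begin{rem}
Under \eqref{sb} alone, Theorem \ref{tgauss} leaves a factor
$(\ln n)^{1/2}$ between the bounds for $e_n^\ran$ and a factor
$(\ln N)^{1/(2+\alpha)}$ between the bounds for $\eps_N^\ran$. Both gaps
would be closed by the estimate $\eta_s\preceq\psi(\ln s)/\ln s$, which
we can neither prove nor disprove in this generality.
\end{rem}

\section*{References}

{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

Adcock, B., Griebel, M., Maier, G. (2024),
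The sample complexity of learning Lipschitz operators with respect to
Gaussian measures, arXiv:2410.23440.

Austin, T. (2016),
On the failure of concentration for the $\ell^\infty$-ball,
Israel J. Math. {\bf 211}, 221--238.

Ayache, A., Taqqu, M. S. (2003),
Rate optimality of wavelet series approximations of fractional Brownian
motion, J. Fourier Anal. Appl. {\bf 9}, 451--471.

Benedek, G. M., Itai, A. (1991),
Learnability with respect to fixed distributions,
Theoret. Comput. Sci. {\bf 86}, 377--389.

Bizeul, P., Klartag, B. (2025),
Entropy and learning of Lipschitz functions under log-concave measures,
arXiv:2509.10355.

Creutzig, J. (2002),
Approximation of Gaussian random vectors in Banach spaces,
Ph.D. Dissertation, Universit\"at Jena.

Creutzig, J., Dereich, S., M\"uller-Gronbach, T., Ritter, K. (2009),
Infinite-dimensional quadrature and approximation of distributions,
Found. Comput. Math. {\bf 9}, 391--429.

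Dereich, S., M\"uller-Gronbach, T., Ritter, K. (2006),
Infinite-dimensional quadrature and quantization, arXiv:math/0601240.

Giles, M. B., Hefter, M., Mayer, L., Ritter, K. (2019),
Random bit multilevel algorithms for stochastic differential equations,
J. Complexity {\bf 54}, arXiv:1808.10623.

Lanthaler, S. (2024),
Operator learning of Lipschitz operators: an information-theoretic
perspective, arXiv:2406.18794.

Liu, Y. (2026),
Sharp minimax rates for learning Lipschitz operators under product
measures, arXiv:2612.00555.

Novak, E. (1988),
Deterministic and Stochastic Error Bounds in Numerical Analysis,
Lect. Notes in Math. {\bf 1349}, Springer, Berlin.

Nualart, D. (2006),
The Malliavin Calculus and Related Topics, 2nd ed., Springer, Berlin.

Pisier, G. (1986),
Probabilistic methods in the geometry of Banach spaces, in: Probability
and Analysis, Lect. Notes in Math. {\bf 1206}, pp. 167--241, Springer,
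Berlin.

Traub, J. F., Wasilkowski, G. W., Wo\'zniakowski, H. (1988),
Information-Based Complexity, Academic Press, New York.

Varopoulos, N. Th., Saloff-Coste, L., Coulhon, T. (1992),
Analysis and Geometry on Groups, Cambridge Univ. Press, Cambridge.

}

\end{document}
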